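# Almost balanced representations of frame matroids: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVos and Funk state that if a 3-connected almost balanced biased graph has a nongraphic frame matroid, then every other representation of that matroid is a roll-up or comes from a reduction to at most six vertices. This statement is false: whirls give counterexamples. We give a short proof of it, with the same hypotheses and the same constant, outside one explicit family. Up to a roll-up, every member of that family is a counterexample. Within the family we prove the same reduction, with a restriction of a whirl in place of the small matroid.

## 1. Introduction

Which biased graphs represent a given frame matroid? Slilaty [3] proved uniqueness for 3-connected biased graphs with no balanced loop and three disjoint unbalanced cycles, at most one of which is a loop. Chen, DeVos, Funk and Pivotto [1] described the representations of graphic matroids.

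A biased graph is *almost balanced* if some vertex meets all its unbalanced cycles other than loops. For these, the strongest result I know of is the following. Its terms are defined in Section 2.

> **Statement DF** (DeVos and Funk [2, Theorem 1]). Let $\Omega$ be a 3-connected almost balanced biased graph with no balanced loop and with $F(\Omega)$ nongraphic. If $F(\Omega')=F(\Omega)$, then either
>
> (i) $\Omega'$ is a roll-up of $\Omega$; or
>
> (ii) for some set $H$ of lobes there are biased graphs $\Psi,\Psi'$ on at most six vertices, with $F(\Psi)=F(\Psi')$, such that $\Psi$ is an $H$-reduction of $\Omega$ and $\Omega'$ is an $H$-enlargement of $\Psi'$.

I know of no other proof or correction of this statement.

### 1.1 A counterexample

We use a standard fact [7]. Fix a basis of a vector space and a family of vectors, each with exactly two nonzero coordinates. Regard the basis vectors as vertices and the members of the family as edges, and call a cycle balanced if it is linearly dependent. This is a biased graph, and its frame matroid is the linear matroid of the family.

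Let $k\ge7$. Take a basis $u,w,x_1,\dots,x_{k-2}$ of $\mathbb Q^k$, and put $x_0=2u$ and $x_{k-1}=u$. Let $W_k$ be the biased graph of the vectors
$$s_i=x_i-w\quad(0\le i\le k-1),\qquad x_{i+1}-x_i\quad(0\le i\le k-2),\qquad 3u-w.$$
It is a wheel with hub $w$ in which the spoke $uw$ is tripled. It is 3-connected, and $W_k-u$ is balanced. The $s_i$ form a basis, and the other vectors are $s_{i+1}-s_i$ and $2s_0-s_{k-1}$. So $F(W_k)$ is the rank-$k$ whirl, which is 3-connected and nongraphic.

Define a new basis $y_0,\dots,y_{k-1}$ by $y_i+y_{i+1}=s_i$, where $y_k=2y_0$. This system has determinant $1\pm2\neq0$. The same vectors now read
$$y_i+y_{i+1},\qquad y_{i+2}-y_i,\qquad 2y_1-y_{k-1}. \tag{1}$$
Thus the whirl is also represented on the square of a $k$-cycle, where every vertex has degree 4. The degrees in $W_k$ are $3$, $5$ and $k+1$.

The *star* $\delta(x)$ of a vertex $x$ is its set of incident edges, including loops. A roll-up changes at most one star. A reduction followed by an enlargement restores the star of every vertex that was removed. Either outcome of Statement DF would therefore preserve at least $k-6\ge1$ stars, and here none is preserved. **So Statement DF is false.** The error is in Case 1A of [2, Section 4.2], which asserts that all but at most six vertices are "committed". No vertex of $W_k$ is.

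### 1.2 Results

Section 2.3 defines the *exceptional* biased graphs. Informally, they arise from some $W_k$ with $k\ge 7$ by substituting lobes for triangles.

**Theorem 1.** *Under the hypotheses of Statement DF, either (i) or (ii) holds, or*

*(iii) $\Omega$ is exceptional, and (ii) holds with the bound of six replaced by the following condition: up to a roll-up and parallel elements, $\Psi$ is a subgraph of some $W_k$.*

*In particular, Statement DF holds whenever $\Omega$ is not exceptional.*

**Theorem 2.** *If $\Omega$ is exceptional and loopless, then some $\Omega'$ with $F(\Omega')=F(\Omega)$ satisfies neither (i) nor (ii).*

Thus a loopless $\Omega$ satisfies Statement DF if and only if it is not exceptional. Every exceptional biased graph is a roll-up of a loopless exceptional one.

### 1.3 What is simpler, and what is borrowed

The argument in [2] uses a classification of 2-separations, the excluded minors for graphic matroids, and the lists of biased graphs representing $M^*(K_5)$ and $M^*(K_{3,3})$. It then searches for $U_{2,4}$-minors in ten cases, many of them subdivided.

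None of this is needed here. We split the balancing vertex into terminals. One symmetric-difference argument then turns the problem into a question about pairs of vertices that separate the terminals, and this question takes under a page. Loops, parallel elements and series pairs need no preliminary reduction.

The idea that connected nongraphic hyperplanes determine stars (Lemma 4) is Slilaty's [3]. Its use to recognise lobes is due to DeVos and Funk [2]. The classes at a balancing vertex go back to Zaslavsky [4], and Lemma 5 is close to a special case of his description of binary frame matroids [5]. The counterexample is a nonbinary analogue of the "consecutive twisting" in [1], which originates in work of Shih. All these ingredients are proved below. We import only the fact about vectors above and the basic facts in Section 2.1.

## 2. Definitions

### 2.1 Frame matroids

Graphs are finite and may have loops and parallel edges. As in [2], a graph is *$j$-connected* if deleting fewer than $j$ vertices never disconnects it. A *biased graph* is a graph with a set of *balanced* cycles such that no theta subgraph contains exactly two balanced cycles. Our biased graphs have no isolated vertices and no balanced loops, and are considered up to renaming vertices.

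We use these facts about the frame matroid [6].

- An edge set is independent if and only if each of its components is a tree or has exactly one cycle, which is unbalanced.
- A connected subgraph on $j$ vertices has rank $j-1$ if it is balanced, and rank $j$ otherwise.

Hence circuits are connected and have no vertex of degree one, and a cycle is balanced exactly when it is a circuit.

A loop at $x$ may be drawn as an edge $x\infty$, where $\infty$ is an auxiliary point that **does not count as a vertex**. Whichever loops are drawn this way, the independence criterion is unchanged, except that the component containing $\infty$ must be a tree.

From now on, $\Omega$ satisfies the hypotheses of Statement DF and has $n$ vertices, $M=F(\Omega)=F(\Omega')$, and $u$ is a vertex meeting every unbalanced cycle of $\Omega$ other than the loops.

### 2.2 The split graph and roll-ups

Let $G$ be $\Omega-u$ without its loops. It is balanced and 2-connected. Partition the non-loop edges at $u$ into *classes* according to parallelism in $M/E(G)$.

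A cycle through two such edges $e,f$ is balanced exactly when they are in the same class. Indeed, a balanced cycle makes them parallel in $M/E(G)$. Conversely, if they are parallel there, then $G+e+f$ has rank $n-1$ and so is balanced.

Form the *split graph* $\Gamma$ as follows. Set aside the loops at $u$, and split $u$ into one *terminal* for each class. If there are loops elsewhere, draw them as edges to one further terminal. Let $T$ be the set of terminals, so that $\Gamma-T=G$.

Now place every terminal at $u$, except that one may be placed at $\infty$. Restore the loops at $u$, and call a cycle balanced if it is a cycle of $\Gamma$. The biased graphs obtained in this way, which include $\Omega$, are the *roll-ups* of $\Omega$. Let $\widehat\Omega$ be the one with every terminal at $u$. It contains all non-loop edges of $\Omega$, so it is 3-connected.

A *$T$-path* is a path of $\Gamma$ between distinct terminals with no terminal in its interior. In any roll-up it becomes an unbalanced cycle through $u$ or a $u$–$\infty$ path. An independent set cannot contain two such objects. The independence criterion therefore reads the same in every roll-up:

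> **(I)** A set is independent if and only if it contains no cycle of $\Gamma$, and its number of $T$-paths plus its number of loops at $u$ is at most one.

So all roll-ups represent $M$.

A *tripod* is a union of three paths of positive length, its *legs*, which are disjoint except for a common end, its *centre*. A *$T$-tripod* is a tripod in $\Gamma$ whose terminals are exactly its three leaves. From (I) we obtain:

> **(A)** Every $T$-tripod is a circuit. So is a $T$-path together with a loop at $u$.
>
> **(B)** On a subgraph of $\Gamma$ with at most two terminals, $M$ restricts to the cycle matroid. This restriction stays graphic when the loops at $u$ are added, since they behave as edges joining the two terminals.

In (B), add isolated terminals if there are fewer than two. Since $M$ is nongraphic, (B) gives $|T|\ge3$.

### 2.3 Chains and exceptional graphs

Suppose that there is no loop at $u$, that $T=\{t_1,t_2,t_3\}$, that $t_3$ has a unique neighbour $w$, and that $\Gamma-w$ contains a $t_1$–$t_2$ path $P$. List the vertices that lie on *every* such path, in their order along $P$:
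$$t_1=x_0,\ x_1,\ \dots,\ x_{k-2},\ x_{k-1}=t_2.$$
We call $S=\{w,x_1,\dots,x_{k-2}\}$ a *chain*. We call $\Omega$ **exceptional** if it has a chain with $k\ge7$.

> **(C)** Vertices $x_i,x_j$ are adjacent only if $|i-j|=1$. Each component of $G-S$ has all its neighbours in $\{w,x_i,x_{i+1}\}$ for some $i$.

Indeed, an edge or component joining $x_i$ to $x_j$ with $j\ge i+2$ would let $P$ bypass $x_{i+1}$.

### 2.4 Lobes and reductions

A *lobe* is a graph $L$ with three pairwise nonadjacent *roots*, whose other (*inner*) vertices induce a connected graph adjacent to all three roots. It is a *lobe of* a biased graph $\Lambda$ if:

- $L$ appears in $\Lambda$, and its inner vertices meet no other edges;
- its roots are placed at other vertices or at $\infty$, and occupy at least two distinct vertices;
- $F(\Lambda)|E(L)$ is the cycle matroid of $L$.

A root need not meet an edge outside the lobe. The roots may be at three distinct vertices, or two may coincide, or one may be at $\infty$. These are the balanced, pinched and rolled-up subgraphs of [2, Section 2.3].

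Let $H$ be a set of edge-disjoint lobes of $\Lambda$. The *$H$-reduction* $\Psi$ of $\Lambda$ is obtained by deleting the inner vertices of each lobe and adding a *new triangle* on its roots, placed where the roots were placed. We call $\Lambda$ an *$H$-enlargement* of $\Psi$.

The bias of $\Psi$, left implicit in [2], is as follows. Fix in each lobe a tripod whose leaves are the roots. If $X\subseteq E(\Psi)$ contains no whole new triangle, form $X^*\subseteq E(\Lambda)$ by replacing each new edge $ab$ with the $a$–$b$ path of its tripod.

Then $X$ arises from $X^*$ by contracting a forest. If $X$ has one edge of a triangle, shrink the corresponding path to one edge. If it has two edges $ab,ac$, contract the leg at $a$ and shrink each other leg to one edge. So the components of $X$ and $X^*$ correspond, and corresponding components have equal cycle rank.

In particular, if $C$ is a cycle of $\Psi$ other than a new triangle, then $C^*$ contains a unique cycle, the *lift* of $C$. Give $C$ the bias of its lift, and declare new triangles on three distinct vertices balanced. Rerouting within a balanced subgraph preserves bias, so the choice of tripods is immaterial, and $\Lambda$ is recovered by substituting the lobes for the triangles.

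**Lemma 3.** *The reduction $\Psi$ is a biased graph. Its frame matroid depends only on $F(\Lambda)$ and $H$.*

*Proof.* Let $\Theta$ be a theta in $\Psi$. If it contains a new triangle, then that triangle is a balanced cycle, and the other two cycles of $\Theta$ have the same lift. Otherwise $\Theta^*$ has cycle rank two and contains the three distinct lifts, which therefore form a theta in $\Lambda$. In neither case does $\Theta$ have exactly two balanced cycles.

A new triangle is dependent, being a balanced cycle or three edges on two vertices. If $X$ contains no new triangle, the independence criterion shows that $X$ is independent in $F(\Psi)$ exactly when $X^*$ is independent in $F(\Lambda)$. ∎

## 3. Loose vertices

Call $x\in V(G)$ *loose* if $M\setminus\delta(x)$ is graphic.

**Lemma 4.** *The biased graph $\Omega'$ has $n$ vertices. If $x\in V(G)$ is not loose, then $\delta(x)$ is the star of a vertex of $\Omega'$.*

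*Proof.* Let $K$ be $\widehat\Omega$ or $\widehat\Omega-x$, and let $X=E(K)$. Since $M|X$ is nongraphic, $X$ meets at least three terminals by (B). As $K-u$ is connected, $X$ contains a $T$-tripod $Y$. This is a circuit of $M$ and a theta in $K$.

We show that $M|X$ is connected. A loop at $u$ forms a circuit with a $T$-path of $Y$. Since $K$ is 2-connected, any other edge outside $Y$ lies on a path $Q$ of $K$ meeting $Y$ exactly in its ends. For $f\in Y$, both $Y-f$ and $Q$ are independent, but their union has more edges than vertices. So the union contains a circuit meeting both. Having no vertex of degree one, this circuit contains all of $Q$.

As $M|X$ is connected and nongraphic, $X$ is connected and unbalanced in $\Omega'$. So it meets exactly $r(X)=|V(K)|$ vertices of $\Omega'$. Taking $K=\widehat\Omega$ gives the first assertion.

For $K=\widehat\Omega-x$, it follows that $X$ misses exactly one vertex $x'$ of $\Omega'$. The set of edges not spanned by $X$ is $\delta(x)$ when computed in $\widehat\Omega$, and is the star of $x'$ when computed in $\Omega'$. ∎

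For $v\in V(G)$, let $T_v$ be the set of terminals with a neighbour other than $v$.

**Lemma 5.** *Let $v$ be loose, with $|T_v|\ge3$. Then there is no loop at $u$, we have $|T_v|=3$, and there is a vertex $p(v)$ of $G-v$ such that every $T$-path meets $\{v,p(v)\}$. This vertex is the centre of every $T$-tripod avoiding $v$.*

*Proof.* Since $G-v$ is connected, some $T$-tripod $Y$ avoids $v$. Let $w$ be its centre, and let its legs $Y_1,Y_2,Y_3$ end at $t_1,t_2,t_3$.

In the graphic matroid $M\setminus\delta(v)$, the symmetric difference of two distinct circuits is dependent. Each of the following situations gives a circuit $Z\ne Y$ of this matroid for which $Y\triangle Z$ is independent by (I). So none of them occurs.

1. *There is a loop $\ell$ at $u$.* Take $Z=Y_1\cup Y_2\cup\{\ell\}$. Then $Y\triangle Z=Y_3\cup\{\ell\}$.

2. *There is a fourth terminal $t_4\in T_v$.* Join $t_4$ to $Y-T$ by a shortest path $Q$ through $G-v$. We may assume that $Q$ ends on $Y_3$. Take the $T$-tripod $Z\subseteq Y\cup Q$ with leaves $t_1,t_2,t_4$. Then $Y\triangle Z$ is a single $T$-path.

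3. *We have $|T_v|=3$, and some $T$-path avoids $v$ and $w$.* It has a subpath $Q$ that joins two different legs, say $Y_1$ and $Y_2$, and is otherwise disjoint from $Y$. The cycle $Z$ in $Y\cup Q$ avoids $t_3$, so it is a circuit by (B). Then $Y\triangle Z$ is the vertex-disjoint union of $Y_3$ and a $t_1$–$t_2$ path.

Put $p(v)=w$. The last assertion holds because only the centre of a $T$-tripod lies on all three of its $T$-paths. ∎

## 4. Where the loose vertices lie

In this section, neighbours and paths are taken in $\Gamma$. Call a nonempty set $S\subseteq V(G)$ *good* if every component of $G-S$ has exactly three neighbours.

**Proposition 6.** *Suppose that $n\ge7$ and some vertex is loose. Then there is a good set $S$ containing every loose vertex, such that $|S|\le5$ or $S$ is a chain.*

*Proof.* Since $\widehat\Omega$ is 3-connected:

> **(D)** A nonempty subset of $V(G)$ that omits at least two vertices of $G$ has at least three neighbours.

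Say that a vertex *owns* a terminal if it is that terminal's only neighbour. Two observations follow from (D).

- *A pair of vertices of $G$ meeting all $T$-paths is good.* Each remaining component of $G$ is adjacent to at most one terminal.
- *Adding an owner $z$ to a good set keeps it good.* The pieces of the component that contained $z$ may gain $z$ as a neighbour, but they lose a terminal owned by $z$.

If $v$ is loose, then $|T_v|\le3$ by Lemma 5, so there are at most three owners other than $v$. Let $N$ be the set of loose vertices that are not owners.

**Case 1: $N$ is empty.** Take a loose vertex $v$. If $|T_v|=2$, then $\{v\}$ is good. Otherwise $v$ belongs to a pair meeting all $T$-paths: use $p(v)$ if $|T_v|=3$, and any neighbour of $v$ in $G$ if $|T_v|\le1$. Adding all owners gives the required set, of size at most five.

From now on $N\neq\emptyset$. For $v\in N$ we have $T_v=T$. By Lemma 5, $p(v)$ is defined, $T=\{t_1,t_2,t_3\}$, and there is no loop at $u$. Note that $\Gamma-x$ is connected whenever $x\in V(G)$ is not an owner.

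**Case 2: for some $v\in N$, the vertex $w=p(v)$ is not an owner.** It suffices to show that $N\subseteq\{v,w\}$, since we may then add all owners to $\{v,w\}$.

The terminals $t_1,t_2,t_3$ lie in distinct components $D_1,D_2,D_3$ of $\Gamma-\{v,w\}$. Each $D_i$ is adjacent to both $v$ and $w$, because $\Gamma-w$ and $\Gamma-v$ are connected.

Suppose $x\in N-\{v,w\}$, say with $x\notin D_2\cup D_3$. Take a shortest path in $\Gamma-x$ from $t_1$ to $\{v,w\}$. Write $\{v,w\}=\{a,b\}$, where the path ends at $a$. Together with paths through $D_2$ and $D_3$, it forms a $T$-tripod with centre $a$ avoiding $x$. Hence $p(x)=a$. But a $T$-path through $D_2$, $b$ and $D_3$ avoids both $x$ and $a$, a contradiction.

**Case 3: $p(v)$ is the same owner $w$ for all $v\in N$.** Say $w$ owns $t_3$. Suppose it owned another terminal, say $t_2$. By (I), $M$ would be the cycle matroid of the graph obtained from $\Gamma$ by redrawing the edges $wt_3$ as edges $t_1t_2$. But $M$ is nongraphic.

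So $w$ owns only $t_3$. As $G-w$ is connected, $\Gamma-w$ has a $t_1$–$t_2$ path. Every such path contains $N$ and all owners other than $w$. The corresponding chain therefore contains all loose vertices, and it is good by (C) and (D).

**Case 4: $p(N)$ consists of two or more owners.** Take any $v,x\in N$ for which $w=p(v)$ and $y=p(x)$ differ. Say $w$ owns $t_3$ and $y$ owns $t_2$.

A $T$-tripod avoiding $v$ has centre $w$, and has $y$ on its leg to $t_2$. Its $t_1$–$t_3$ path avoids $y$, and so contains $x$. This gives a $t_1$–$x$ path $Q$ avoiding $v$ and $w$. Symmetrically, there is a $t_1$–$v$ path avoiding $x$ and $y$. Hence the component $D$ of $\Gamma-\{x,y\}$ containing $t_3$ and $w$ contains none of $t_1,t_2,v$.

Any component of $D-\{t_3,w\}$ would have its neighbours among $w,x,y$, and so be adjacent to both $x$ and $y$ by (D). With $Q$ and an edge $yt_2$, it would connect $t_1$ to $t_2$ avoiding $v$ and $w$, which is impossible. So $D=\{t_3,w\}$. Since $G$ is 2-connected, the neighbours of $w$ are exactly $t_3,x,y$. Symmetrically, those of $y$ are exactly $t_2,v,w$.

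In particular, $x$ is the only non-owner adjacent to $w$ in $G$. As $x$ was any member of $N$ with $p(x)\ne w$, it is the only such member. Likewise $v$ is the only member of $N$ with $p(v)\neq y$. Thus $N=\{v,x\}$.

Every component of $G-\{v,w,x,y\}$ has its neighbours among $t_1,v,x$, so $\{v,w,x,y\}$ is good. Add the owner of $t_1$, if there is one. ∎

## 5. Proof of Theorem 1

If $n\le6$, then (ii) holds with $H=\emptyset$, by Lemma 4. Assume $n\ge7$. Let $S=\emptyset$ if no vertex is loose, and otherwise take $S$ from Proposition 6.

By Lemma 4, each vertex of $G-S$ has the same star as a vertex of $\Omega'$, and we identify the two. These stars are distinct, since $\Omega$ is connected and $n>2$. Let $V'$ be the set of the remaining $|S|+1$ vertices of $\Omega'$. Each edge of $G-S$ has the same ends in $\Omega'$. An edge $xa$ of $\Gamma$ with $x\in V(G)-S$ and $a\in S\cup T$ becomes, in $\Omega'$, an edge from $x$ to a point of $V'\cup\{\infty\}$.

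Let $C$ be a component of $G-S$, and let $a$ be a neighbour of $C$. Any two edges from $C$ to $a$, together with a path in $C$, form a cycle of $\Gamma$ with at most one terminal. By (B) this is a circuit, so it has no vertex of degree one in $\Omega'$. Hence all edges from $C$ to $a$ go, in $\Omega'$, to a single point
$$\varphi_C(a)\in V'\cup\{\infty\}.$$

**Suppose $S=\emptyset$.** Then $C=G$, and $V'$ is a single vertex $u'$. At most one terminal is sent to $\infty$, since otherwise an independent $T$-path would have more edges than vertices in $\Omega'$. The loops at $u$ lie in no star of a vertex of $G$, so they are loops at $u'$. Thus $\Omega'$ has the same graph and the same matroid as a roll-up of $\Omega$, and hence the same balanced cycles. This is (i).

**Suppose $S\ne\emptyset$.** Each component $C$ of $G-S$, with its edges to its three neighbours, forms a lobe $L_C$. Since $G$ is connected, at least one root lies in $S$. By (B), $M|E(L_C)$ is the cycle matroid of $L_C$.

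Take a tripod in $L_C$ whose leaves are the roots. It is independent, and has two more edges than inner vertices. So the roots occupy at least two distinct vertices, both in $\Omega$ and, when placed by $\varphi_C$, in $\Omega'$. Thus $L_C$ is a lobe of both biased graphs.

Let $H$ be the set of all the $L_C$, and let $\Psi,\Psi'$ be the $H$-reductions of $\Omega,\Omega'$. Each has $|S|+1$ vertices, and $F(\Psi)=F(\Psi')$ by Lemma 3. If $|S|\le5$, this is (ii).

Otherwise $S$ is a chain with $k=|S|+1\ge7$, so $\Omega$ is exceptional. By (C), every edge of $\Psi$ has the form $x_ix_{i+1}$, $wx_i$ or $wt_3$. A cycle of $\Psi$ other than a loop is unbalanced exactly when it uses two different terminals, as the same holds for its lift. So, up to a roll-up and parallel elements, $\Psi$ is a subgraph of $W_k$. This is (iii). ∎

## 6. Proof of Theorem 2

Use the notation of Section 2.3, with $k\ge7$. Regard $V(\Omega)$ as a basis of $\mathbb Q^n$, and put $t_1=2u$, $t_2=u$ and $t_3=3u$. Give each edge $ab$ of $\Gamma$ the vector $\pm(a-b)$. A cycle of $\Omega$ is linearly dependent exactly when it is a cycle of $\Gamma$, so these vectors represent $M$.

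Replace the basis vectors $u,w,x_1,\dots,x_{k-2}$ by $y_0,\dots,y_{k-1}$, as in Section 1.1. For each component of $G-S$, choose $i$ as in (C), and replace each of its vertices $z$ by $z'=z-w-y_{i+1}$. This gives a new basis.

Edges with both ends in $S\cup T$ now have the forms in (1). An edge inside a component becomes $z_1'-z_2'$. The remaining edges become
$$z-w=z'+y_{i+1},\qquad z-x_i=z'-y_i,\qquad z-x_{i+1}=z'-y_{i+2}.$$
Every vector again has exactly two nonzero coordinates. So the new basis defines a biased graph $\Omega'$ with $F(\Omega')=M$.

Let $P_i$ be the segment of $P$ from $x_i$ to $x_{i+1}$. In $\Omega'$ it is a path from $y_i$ to $y_{i+2}$ (indices modulo $k$), with no $y_j$ in its interior. For $1\le i\le k-2$, the paths $P_{i-1}$ and $P_i$ are therefore vertex-disjoint in $\Omega'$. So $\delta(x_i)$ is not a star of $\Omega'$.

Both $\delta(u)$ and $\delta(w)$ contain an edge $wt_3$, whose ends in $\Omega'$ are $y_1$ and $y_{k-1}$. These two vertices meet $P_1$ and $P_{k-3}$ respectively, and neither path has an edge in $\delta(u)\cup\delta(w)$. So $\delta(u)$ and $\delta(w)$ are not stars of $\Omega'$ either.

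Thus at least $k\ge7$ stars of $\Omega$ are not stars of $\Omega'$. Outcome (i) changes at most one star, and outcome (ii) at most six. ∎
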